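\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Synchronization of canonically and Lie-algebraically deformed H\'enon--Heiles systems with the least number of controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daszkiewicz synchronized the canonically and the Lie-algebraically deformed H\'enon--Heiles systems with four active controllers, one in each equation of motion. We prove that a single controller, acting in an arbitrary fixed direction, steers the Lie-algebraic system between any two states in any positive time. It can therefore make the synchronization error vanish at prescribed instants, and decay at any prescribed rate outside a set of times of arbitrarily small measure. For a bounded master orbit that does not tend to an equilibrium, removing this exceptional set requires all four controllers and an amplitude growing like $t^3$. For the noncommutative positions and momenta, an explicit feedback with two controllers gives exponential synchronization from every initial state of the slave, with an amplitude growing like $t$. Both the number two and this growth are optimal.
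\end{abstract}

\section{Introduction}

Low-dimensional models have guided the study of chaos since the work of Lorenz \cite{lorenz}. The standard conservative example is the H\'enon--Heiles system \cite{hh}, a model of stellar motion with Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12(p_1^2+p_2^2)+U(x),\qquad U(x)=\tfrac12(x_1^2+x_2^2)+x_1^2x_2-\tfrac13x_2^3 .
\end{equation}
Daszkiewicz placed this system on two noncommutative Galilei space-times. In the canonical model \cite{d1} the bracket of the two positions is constant. In the Lie-algebraic model \cite{d2} it is proportional to time.

Chaos synchronization, initiated by Pecora and Carroll \cite{pc}, asks how a slave system can be made to follow a master. The active control method \cite{ho} cancels the difference of the two vector fields and adds damping. In \cite{d3} it was used to synchronize the Lie-algebraic slave with the canonical master by four controllers. The later application to other twisted models \cite{d4} also has a controller in every equation. Adaptive anti-synchronization of identical systems of H\'enon--Heiles type is treated in \cite{khan}. For strictly different systems, Sol\'{\i}s-Perales \cite{solis} argued, within a particular feedback scheme, that complete synchronization needs as many inputs as states.

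Here we determine how far the result of \cite{d3} can be improved.
\begin{enumerate}
\item \emph{One controller.} Any one of the four controllers, or any fixed nonzero combination of them, steers the slave exactly between any two states in any time (Theorem \ref{steer}). The error of \cite{d3} can then be made zero at prescribed instants, and as small as desired outside a set of arbitrarily small measure. With the controller $u_{y_1}$ it can also be made to lie in $L^q(0,\infty)$ for all $q<1$ (Theorem \ref{sync}).
\item \emph{Sharpness.} Let the master be bounded and not tend to an equilibrium. Then no single controller reaches $q=1$. Ordinary convergence of the error needs four controllers and cubic growth of the control (Theorem \ref{lower}).
\item \emph{Two controllers.} The noncommutative variables, in which the models are defined, are synchronized exponentially by an explicit two-controller feedback of linear growth. This is optimal in both respects (Theorem \ref{two}).
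\end{enumerate}

Several standard ideas of control theory enter the proofs: enlargement of a polynomial system by fast oscillations \cite{jk,as}, the linear test \cite{coron}, backstepping \cite{kkk} and persistent excitation \cite{mn}. The closest general work known to us is that of Rissel and Tucsnak \cite{rt}, on approximate tracking in a weak norm for a class of quadratic systems, and that of Beauchard and Pozzoli \cite{bp}, on small-time global controllability. Quadratic Lie brackets are the known obstacles to small-time controllability \cite{bm,bp}. Our system has such a bracket: oscillations of the actuated coordinate push the state in one direction only. Overcoming this is the main step of Theorem \ref{steer}.

Section 2 recalls the two models, and Section 3 formulates the control problem. Section 4 contains the theorems and their proofs. Section 5 collects final remarks.

\section{The two deformed models}

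We identify the plane with $\C$, so that $x=x_1+ix_2$, and likewise for the other vectors. Then
\[
U(X)=\tfrac12|X|^2+\tfrac13\Im X^3,\qquad G(X):=\nabla U(X)=X+i\bar X^2 .
\]
The zeros of $G$ are the origin and the three roots of $X^3=-i$. Throughout, the deformation parameters $\theta$ and $\kappa$ are real and nonzero.

\subsection{Canonical deformation}

The Hamiltonian (\ref{ham}) is evaluated on variables with $\{X_1,X_2\}=2\theta$, $\{X_j,p_k\}=\delta_{jk}$ and $\{p_1,p_2\}=0$. In terms of canonical variables, $X=x+i\theta p$. The equations of motion of \cite{d1,d3} become
\begin{equation}\label{master}
\dot x=p-i\theta G(X),\qquad \dot p=-G(X),
\end{equation}
and they imply
\begin{equation}\label{masterX}
\dot X=p-2i\theta G(X)=p+2i\theta\dot p .
\end{equation}
The energy $\frac12|p|^2+U(X)$ is conserved. There are four equilibria, given by $p=0$ and $G(X)=0$. Their energies are $0$ and $1/6$.

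\subsection{Lie-algebraic deformation}

Now $\theta$ is replaced by $s=\gamma t$, where $\gamma=1/\kappa$. We denote the canonical variables by $(y,\pi)$ and the noncommutative position by $Y=y+is\pi$. With controllers added, the equations of \cite{d2,d3} read
\begin{equation}\label{slave}
\dot y=\pi-isG(Y)+u_y,\qquad \dot\pi=-G(Y)+u_\pi ,
\end{equation}
where $u_y=u_{y_1}+iu_{y_2}$ and $u_\pi=u_{\pi_1}+iu_{\pi_2}$. Putting $Z=y-is\pi$, we obtain
\begin{align}
\dot Y&=(1+i\gamma)\pi-2isG(Y)+u_y+isu_\pi,\label{eqY}\\
\dot Z&=(1-i\gamma)\pi+u_y-isu_\pi.\label{eqZ}
\end{align}
The four equilibria of (\ref{master}) are also constant solutions of the uncontrolled system (\ref{slave}).

\section{Synchronization by active control: general setting}

The master is a solution of (\ref{master}) defined for all $t\ge0$. The slave is (\ref{slave}). A control $u=(u_y,u_\pi)$ is a locally integrable function with values in a fixed real subspace $B\subset\C^2=\R^4$, and the \emph{number of controllers} is $\dim B$. The lower bounds below hold for all such controls, whatever feedback or adaptive law produces them.

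There are two natural errors,
\[
e=(y-x,\ \pi-p)\qquad\text{and}\qquad (E,P)=(Y-X,\ \pi-p).
\]
The first compares canonical variables and is the one used in \cite{d3}. The second compares noncommutative variables. The prescription of \cite{d3} is\footnote{Formulas (46) and (49) of \cite{d3} each contain a sign misprint. We state the intended controllers.}
\begin{equation}\label{old}
u=F_{\rm m}(x,p)-F_{\rm s}(t,y,\pi)-e ,
\end{equation}
where $F_{\rm m}$ and $F_{\rm s}$ are the two uncontrolled vector fields. It has $B=\C^2$ and gives $\dot e=-e$.

We call the master \emph{persistent} if it is bounded and does not converge to an equilibrium. All bounded periodic (nonconstant), quasiperiodic and chaotic motions are persistent. So is every orbit of energy in $(0,1/6)$ that starts in the triangular well of $U$, because it cannot leave the well and no equilibrium has its energy.

For a bounded master, every sequence $t_n\to\infty$ has a subsequence along which $(X,p)(t_n+\cdot)$ converges locally uniformly. The limit $(X_*,p_*)$ is a solution bounded on $\R$, which we call a \emph{limit orbit}. The $\omega$-limit set is connected and the equilibria are isolated. Hence a persistent master has a limit orbit that is not an equilibrium.

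\section{Synchronization of the models}

\subsection{Exact steering with one controller}

Fix $b=(b_y,b_\pi)\in\C^2\setminus\{0\}$ and let $u=bv$ with a real input $v$.

\begin{theorem}\label{steer}
Let $0\le t'<t''$ and $z',z''\in\C^2$. There is a piecewise smooth $v$ for which the solution of (\ref{slave}) with $(y,\pi)(t')=z'$ exists on $[t',t'']$ and satisfies $(y,\pi)(t'')=z''$.
\end{theorem}

We first bring the system to a normal form. Put $\alpha=b_y+isb_\pi$ and $\beta=b_y-isb_\pi$. Where $s\alpha\beta\ne0$, define real coordinates $\xi,\eta,\rho,\zeta$ by
\[
Y=\alpha(\xi+i\eta),\qquad Z=\beta(\xi-\rho+i\zeta),
\]
and let $w=\rho+i\eta$. Recall that $\pi=(Y-Z)/(2is)$. By (\ref{eqY}) and (\ref{eqZ}), the input enters both $\frac{d}{dt}(Y/\alpha)$ and $\frac d{dt}(Z/\beta)$ as the real term $v$. It therefore appears only in the equation for $\xi$, and any smooth function $\xi(t)$ can be produced by a suitable $v$. The other equations are the case $\sigma=0$ of
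\begin{equation}\label{normal}
\dot w=c\,\bigl[(\xi-i\eta)^2+\sigma\bigr]+\Lambda,\qquad \dot\zeta=L,\qquad c=\frac{2s\bar\alpha^2}{\alpha}.
\end{equation}
Here $\Lambda$ (complex) and $L$ (real) are linear forms in $(\xi,\eta,\rho,\zeta)$ with coefficients rational in $t$.

Let $l$ and $m$ be the coefficients of $\rho$ in $\Im\Lambda$ and in $L$. They are found by setting $Y=0$, $Z=-\beta$, $\pi=\beta/(2is)$. With $r=\Re(b_y\bar b_\pi)$,
\begin{align*}
l&=\Im\frac{(1+i\gamma)\beta}{2is\alpha}=-\frac{|b_y|^2+2\gamma rs-|b_\pi|^2s^2}{2s|\alpha|^2},\\
m&=\Im\Bigl[\frac{1-i\gamma}{2is}+\frac{\dot\beta}{\beta}\Bigr]=-\frac{|\beta|^2+2\gamma rs}{2s|\beta|^2}.
\end{align*}
Both numerators are nonzero polynomials in $s$, as their constant and quadratic terms show. Call a compact interval $I\subset(0,\infty)$ \emph{regular} if $\alpha,\beta,l,m$ have no zeros on $I$, and $\Im c$ either vanishes identically or has no zeros on $I$. All but finitely many positive times have a regular neighbourhood.

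The \emph{relaxed system} is (\ref{normal}), with state $(w,\zeta)$ and piecewise continuous inputs $\xi(t)\in\R$ and $\sigma(t)\ge0$.

\begin{lemma}\label{relax}
A relaxed solution on a regular interval is a uniform limit of the $(w,\zeta)$-components of solutions of (\ref{slave}) with smooth $v$. These may be chosen to agree with it at either one of the endpoints, and to have prescribed values of $\xi$ at both endpoints. Their $\xi$-components are bounded in modulus by the maximum of the moduli of these two values and $\sup(|\xi|+\sqrt{2\sigma})$.
\end{lemma}

\begin{proof}
Choose smooth functions $\xi_n$ with the required end values and bound, within $L^1$-distance $1/n$ of $\xi+\sqrt{2\sigma}\sin nt$. For every continuous $h$, the primitives of $(\xi_n-\xi)h$ and $(\xi_n^2-\xi^2-\sigma)h$ tend to zero uniformly, by the Riemann--Lebesgue lemma. The right side of (\ref{normal}) has the form $F_0+\xi F_1+(\xi^2+\sigma)F_2$, with $F_j$ smooth in $(t,w,\zeta)$. Solve it with inputs $(\xi_n,0)$ from the chosen endpoint. Gronwall's inequality shows that, for large $n$, the solution exists on the whole interval and converges uniformly to the relaxed one.
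\end{proof}

\begin{lemma}\label{global}
On a regular interval $I$, the relaxed system can be steered from any initial state to any final state.
\end{lemma}

\begin{proof}
\emph{Step 1: following a path at large $|\eta|$.} Let
\[
D_\pm=\{\pm\eta\ge K,\ \ |\rho|+|\zeta|\le\eta^2/K\}.
\]
To obtain a prescribed velocity $\dot w=W$ we must solve
\[
(\xi-i\eta)^2+\sigma=(W-\Lambda)/c .
\]
The imaginary part is a linear equation for $\xi$, with coefficient $-2\eta+O(1)$. The real part then gives $\sigma$. If the state is in $D_\pm$ and $|W|\le\mu\eta^2$, with $\mu$ small and $K$ large, we get
\[
\xi=O(\mu+K^{-1})|\eta|,\qquad \sigma=\eta^2\bigl(1+O(\mu+K^{-1})\bigr).
\]
Fix $\mu$ so small that $|\xi|\le|\eta|$ and $\sigma>0$ for all large $K$. Then any path $w(t)$ with $|\dot w|\le\mu\eta^2$ can be followed while the state stays in $D_\pm$. Along the path, $\xi$ is affine in $\zeta$. So $\zeta$ solves a linear equation and depends continuously on the path. Moreover
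\begin{equation}\label{zeta}
\dot\zeta=m\rho+g\zeta+O(|\eta|),
\end{equation}
where $g(t)$ is the coefficient of $\zeta$ in $L$. In particular $|\dot\zeta|\le C\eta^2/K$, with $C$ independent of $K$. We now fix $K$, large enough for the above and with $K>C/\mu$.

\emph{Step 2: joining two states of $D_+$, or two states of $D_-$.} We claim that two such states, given at times $t_1<t_2$, can be joined if both have $|\eta|\ge3/(\mu(t_2-t_1))$. We treat $D_+$; the other case is the same.

Starting at $t_1$, keep $\rho$ fixed and let $\dot\eta=\mu\eta^2$ until $\eta$ reaches a large value $R$. This takes less than $(t_2-t_1)/3$. Meanwhile $|d\zeta/d\eta|\le C/(\mu K)<1$, whereas $d(\eta^2/K)/d\eta\ge2$. So the state stays in $D_+$, and it arrives with $\rho=O(1)$ and $\zeta=O(R)$ as $R\to\infty$. Do the same backwards from $t_2$.

On the remaining interval $[t_3,t_4]$ keep $\eta=R$. Let $\rho$ be the linear interpolant of its end values plus $aR^{3/2}\varphi(t)$. Here $|a|\le1$, and $\varphi\ge0$ is a fixed nonzero smooth function supported in the middle third of $[t_1,t_2]$. Then $\rho$, $\dot\rho$ and, by (\ref{zeta}), $\zeta$ are $O(R^{3/2})$. So Step 1 applies throughout when $R$ is large, and
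\[
\zeta(t_4)=aR^{3/2}\int_{t_3}^{t_4}\exp\Bigl(\int_t^{t_4}g\Bigr)\,m\varphi\,dt+O(R).
\]
The integral is bounded away from zero, since $m$ has a fixed sign. The required value of $\zeta(t_4)$ is $O(R)$, so some $a\in[-1,1]$ attains it by the intermediate value theorem.

\emph{Step 3: entering $D_\pm$ and passing between them.} Fix $t_*\in I$. Choose a real $k$ with $\Im[c(t_*)(k-i)^2]=0$. This is possible: take $k=0$ if $c(t_*)$ is real, and otherwise note that the quadratic equation for $k$ has discriminant $4|c(t_*)|^2$. Use the inputs $\xi=k\eta$ and a constant $\sigma$, and rescale by
\[
t=t_*+\tau/R,\qquad \eta=R\tilde\eta,\qquad \rho=R^2\tilde\rho,\qquad \zeta=R^2\tilde\zeta .
\]
Uniformly on bounded sets of the new variables,
\begin{align*}
d\tilde\eta/d\tau&=l\tilde\rho+l_1\tilde\zeta+R^{-2}\sigma\Im c+O(R^{-1}),\\
d\tilde\rho/d\tau&=R^{-3}\sigma\Re c+O(R^{-1}),\qquad d\tilde\zeta/d\tau=O(R^{-1}),
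\end{align*}
where $l_1$ is the coefficient of $\zeta$ in $\Im\Lambda$. In each of the following cases the solution converges as $R\to\infty$, uniformly for bounded $\tau$. The limit has $\tilde\zeta=0$, and $c,l$ are evaluated at $t_*$.
\begin{center}
\begin{tabular}{llll}
case & $(\eta,\rho,\zeta)$ at $t_*$ & $\sigma$ & limit of $(\tilde\eta,\tilde\rho)$\\ \hline
$\Im c\ne0$ & any fixed state & $R^2$ & $(\tau\Im c,\ 0)$\\
$\Im c\equiv0$ & any fixed state & $R^3$ & $(lc\tau^2/2,\ c\tau)$\\
either & $(0,\pm R^2,0)$ & $0$ & $(\pm l\tau,\ \pm1)$
\end{tabular}
\end{center}
In every row, $\tilde\eta^2>K|\tilde\rho|$ at $\tau=T$ and at $\tau=-T$, if $T$ is a sufficiently large constant. For large $R$ the state at the times $t_*\pm T/R$ therefore lies in $D_+\cup D_-$, with $|\eta|$ of order $R$.

The first two rows show that any state can be led into $D_+\cup D_-$, forwards as well as backwards in time. The third row gives a passage from $D_+$ to $D_-$ and one from $D_-$ to $D_+$. All these motions can be made arbitrarily short, with $|\eta|$ arbitrarily large at their ends in $D_\pm$.

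\emph{Step 4: conclusion.} Lead the initial state forwards, and the final state backwards, into $D_+\cup D_-$. If they arrive in the same set, join them by Step 2. Otherwise insert the appropriate passage at the midpoint of $I$ and apply Step 2 twice.
\end{proof}

\begin{lemma}\label{local}
For any $0\le t_1<t_2$ there is a neighbourhood of $0\in\C^2$ in which any two states can be joined on $[t_1,t_2]$, with smooth $v$, by a solution of (\ref{slave}) that stays in the unit ball.
\end{lemma}

\begin{proof}
By the implicit function theorem it is enough to show that the linearization at the zero solution is controllable on $[t_1,t_2]$. Its uncontrolled part,
\[
\dot y=(1+s^2)\pi-isy,\qquad \dot\pi=-y-is\pi,
\]
is Hamiltonian. Suppose that the reachable subspace is proper. Take a nonzero vector symplectically orthogonal to it, and transport it by this flow. We get a nonzero solution that is symplectically orthogonal to $b$ on $[t_1,t_2]$, hence for all $t$ by analyticity. This means that $f=\bar b_\pi y-\bar b_y\pi$ is purely imaginary.

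Put $f_1=\bar b_yy+(1+s^2)\bar b_\pi\pi$ and $\Delta=\bar b_y^2+(1+s^2)\bar b_\pi^2$. The polynomial $\Delta$ is nonzero, and
\[
\dot f=f_1-isf,\qquad \dot f_1=-isf_1-(1+s^2)f+2\gamma s\bar b_\pi\pi,\qquad \Delta\pi=\bar b_\pi f_1-\bar b_yf .
\]
Eliminating $\pi$ and $f_1$ gives
\[
\ddot f+\Bigl(2is-\frac{\dot\Delta}{\Delta}\Bigr)\dot f+\Bigl(1+i\gamma-is\frac{\dot\Delta}{\Delta}+\frac{2\gamma s\bar b_y\bar b_\pi}{\Delta}\Bigr)f=0 .
\]
As $t\to\infty$, the two brackets are $2is+O(t^{-1})$ and $1\pm i\gamma+O(t^{-1})$. The real function $\phi=if$ solves the same equation. The imaginary part of that equation gives $\dot\phi=h\phi$, with $h$ rational and $h=O(t^{-1})$. Then $\ddot\phi=O(t^{-2})\phi$, and the real part gives $(1+O(t^{-1}))\phi=0$. So for large $t$ we have $f=0$, and consequently $f_1=0$, $\pi=0$ and $y=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steer}]
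Choose a regular interval $I_1$ just after $t'$ and a disjoint regular interval $I_2$ just before $t''$. Take them so close to these times that the uncontrolled solution from $z'$ exists up to $I_1$, and the one ending at $z''$ exists back to $I_2$. Apply Lemma \ref{local} to the interval between $I_1$ and $I_2$, and let $\mathcal N$ be the resulting neighbourhood.

By Lemmas \ref{global} and \ref{relax}, the first solution can be continued across $I_1$ so that it ends in $\mathcal N$. Likewise the second can be continued backwards across $I_2$ so that it starts in $\mathcal N$. Lemma \ref{local} joins the two pieces.
\end{proof}

\subsection{Synchronization with one controller}

For the controller $u_{y_1}$ we can bound the excursion of the slave during a fast transfer.

\begin{lemma}\label{cost}
Let $b=(1,0)$. Let $[t',t'']$ have length $\delta$ and lie in a fixed compact interval $I\subset(0,\infty)$, and let $z',z''$ lie in a fixed bounded set. For small $\delta$, the solution in Theorem \ref{steer} can be chosen with
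\[
|(y,\pi)|\le C\delta^{-1}\log^3(1/\delta),
\]
where $C$ depends only on $I$, $\kappa$ and the bounded set.
\end{lemma}

\begin{proof}
Here $\xi=Y_1$ and $I$ is regular. We replace $(\eta,\rho,\zeta)$ by the equivalent coordinates
\[
\chi=Y_2+\tfrac12,\qquad \omega=\pi_2+\gamma\pi_1,\qquad \psi=\chi-2s\pi_1 ,
\]
and we put $\nu=-4s\xi$. The relaxed system becomes
\begin{gather*}
\dot\chi=\omega+\nu\chi,\qquad \frac{d}{dt}\frac{\psi}{t}=\frac\omega t-\frac{\chi}{t^2},\\
\dot\omega=(\chi-\tfrac12)(\chi-\tfrac32)-2\gamma\xi\chi-\xi^2-\sigma .
\end{gather*}
For a suitable constant $C_0$, the last equation can be solved with $\sigma\ge0$ whenever
\begin{equation}\label{adm}
\dot\omega\le\tfrac12\chi^2-C_0(1+\nu^2).
\end{equation}
Let $C_1$ bound the end values of $\chi,\omega,\psi$, and set
\[
A=2C_0+2C_1+1,\qquad \lambda=\log(1/\delta),\qquad N=\lambda^2/\delta,\qquad R=\lambda N .
\]

Starting from $(\chi_0,\omega_0)$ at $t'$, take $\nu=N$ and $\dot\omega=-AN^2$. This satisfies (\ref{adm}). With $\tau=N(t-t')$,
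\[
\omega=\omega_0-AN\tau,\qquad \chi=-\Bigl(A-\chi_0-\frac{\omega_0}N\Bigr)\exp\tau+A(1+\tau)-\frac{\omega_0}N .
\]
The bracket is at least $1$, so $\chi$ first reaches $-R$ at some $\tau=O(\lambda)$. This takes the time $O(\delta/\lambda)$, and $\chi,\omega=O(R)$ throughout.

Backwards from $t''$, take $\nu=-N$ and $\dot\omega=-AN^2$. With $\tau=N(t''-t)$, the same formulas hold for $(\chi,-\omega)$, with the same conclusion.

On the remaining interval, whose length is comparable to $\delta$, keep $\chi=-R$ by taking $\nu=\omega/R$. Let $\omega$ be the linear interpolant of its end values plus $a$ times a fixed nonnegative bump rescaled to this interval. The end condition for $\psi$ is
\[
\int_{t'}^{t''}\Bigl(\frac\omega t-\frac\chi{t^2}\Bigr)dt=\frac{\psi(t'')}{t''}-\frac{\psi(t')}{t'} .
\]
This is a linear equation for $a$. Its coefficient is comparable to $\delta$ and its other terms are $O(R\delta)$, so $a=O(R)$. On this interval we then have $\nu=O(1)$ and $\dot\omega=O(R/\delta)=O(R^2/\lambda^3)$. Thus (\ref{adm}) holds for small $\delta$.

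We have joined the two states by a relaxed solution on which $\chi,\omega,\psi,\xi$ and $\sqrt\sigma$ are all $O(R)$. Now repeat the proof of Theorem \ref{steer}, with $I_1$ and $I_2$ the outer thirds of $[t',t'']$ and with this construction in place of Lemma \ref{global}. Lemmas \ref{relax} and \ref{local} preserve the bound $O(R)$.
\end{proof}

\begin{theorem}\label{sync}
Let $b\ne0$, and let the master and the initial state of the slave be arbitrary. Let $\varepsilon(t)>0$ be continuous on $[0,\infty)$, let $\varepsilon_0>0$, and let $\mathcal T\subset(0,\infty)$ have finitely many points in each bounded interval. There is a piecewise smooth $v$ for which the slave exists for all $t\ge0$ and
\begin{enumerate}
\item[(i)] $e(t)=0$ for all $t\in\mathcal T$;
\item[(ii)] $|e(t)|\le\varepsilon(t)$ and $v(t)=0$ outside a set of measure at most $\varepsilon_0$.
\end{enumerate}
If $b=(1,0)$, one can also arrange that $\int_0^\infty|e|^q\,dt<\infty$ for all $0<q<1$.
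\end{theorem}

\begin{proof}
Choose times $0<t_1<t_2<\dots\to\infty$ that include $\mathcal T$. Take $t_1<\varepsilon_0/2$ so small that the uncontrolled slave exists on $[0,t_1]$. By compactness on bounded time intervals, the other times can be spaced so closely that the following holds. The uncontrolled slave that starts from the master's state at $t_j$ exists on $[t_j,t_{j+1}]$, and it satisfies $|e|\le\varepsilon(t)$ there.

Set $v=0$ except on disjoint intervals $[t_j-\delta_j,t_j]$ with $\delta_j\le2^{-j-1}\varepsilon_0$. On each of these, use Theorem \ref{steer} to bring the slave to the master's state at $t_j$. This proves (i) and (ii).

For $b=(1,0)$ we may assume $\varepsilon(t)\le\exp(-t)$. By Lemma \ref{cost}, we can take $\delta_j$ so small that $|e|\le\delta_j^{-1}\log^4(1/\delta_j)$ on the $j$-th interval. These intervals contribute at most $\sum_j\delta_j^{1-q}\log^{4q}(1/\delta_j)$ to the integral, which is finite for every $q<1$.
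\end{proof}

\subsection{Lower bounds}

The lower bounds rest on a rigidity property of the master.

\begin{lemma}\label{rigid}
If a nonzero real-linear function of $p$ is constant along a solution of (\ref{master}) that is bounded on $\R$, then the solution is an equilibrium.
\end{lemma}

\begin{proof}
Choose a unit complex number $n$ such that $X=n(a_1+ia_2)$ and $p=n(r_1+ir_2)$ with $r_2$ constant. By (\ref{masterX}), $\dot a_1=r_1$ and $\dot a_2=r_2+2\theta\dot r_1$. Boundedness forces $r_2=0$, and so $a_2=2\theta r_1+a_0$ with $a_0$ constant. The equation $\dot r_2=0$ and conservation of the energy $H$ show that the polynomials
\[
\frac{\partial U}{\partial a_2}\qquad\text{and}\qquad U+\frac{(a_2-a_0)^2}{8\theta^2}-H
\]
in $(a_1,a_2)$ both vanish on the orbit.

Their leading forms are $\partial U_3/\partial a_2$ and $U_3=\frac13\Im X^3$. The cubic $U_3$ is a product of three pairwise independent real linear forms. Such a factor divides $\partial U_3/\partial a_2$ only if it does not depend on $a_2$. Hence the greatest common divisor of the two polynomials is either constant or of the form $a_1-{\rm const}$. By B\'ezout's theorem, their common zeros lie in the union of a finite set and at most one line $a_1={\rm const}$.

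So the continuous function $a_1(t)$ takes finitely many values and is constant. Therefore $r_1=0$, $p=0$ and $G(X)=0$.
\end{proof}

\begin{theorem}\label{lower}
Let the master be persistent, and consider any control with values in $B$ for which the slave exists for all $t\ge0$.
\begin{enumerate}
\item[(i)] If $\int_t^{t+1}|e|\to0$, then $\dim B\ge2$.
\item[(ii)] If $\int_t^{t+1}|e|^2\to0$, and in particular if $e\to0$, then $\dim B=4$. Moreover, with $\mathsf p=\limsup_{t\to\infty}|p|>0$,
\[
\limsup_{t\to\infty}\frac{|u_y|}{t^3}\ge|\gamma|^3\mathsf p^2,\qquad \limsup_{t\to\infty}\frac{|u_\pi|}{t^2}\ge\gamma^2\mathsf p^2 .
\]
The controllers (\ref{old}) attain equality in both bounds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t_n$ define a limit orbit $(X_*,p_*)$, and put $s_n=\gamma t_n$. We shift all functions of time by $t_n$. Then $s/s_n\to1$ locally uniformly, with all derivatives.

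(i) Suppose that $u=bv$ with $b\ne0$; this includes the case $B=0$. By (\ref{eqZ}),
\[
\Im\bigl[\bar\beta\,(\dot Z-(1-i\gamma)\pi)\bigr]=0 .
\]
We have $Z/s_n\to-ip_*$ and $\pi/s_n\to0$ in $L^1_{\rm loc}$. Also $\beta/|\beta(t_n)|$ tends to a constant $\beta_*\ne0$, locally uniformly with all derivatives. Dividing by $s_n|\beta(t_n)|$ and passing to the limit in distributions, we get $\Re(\bar\beta_*\dot p_*)=0$. By Lemma \ref{rigid} every limit orbit is an equilibrium, which contradicts persistence.

(ii) Now $Y/s_n\to ip_*$ in $L^2_{\rm loc}$, so $G(Y)/s_n^2\to-i\bar p_*^2$ in $L^1_{\rm loc}$. Equations (\ref{slave}) give
\begin{equation}\label{limits}
u_y/s_n^3\to\bar p_*^2,\qquad u_\pi/s_n^2\to-i\bar p_*^2
\end{equation}
in distributions. If $\dim B<4$, then $\Re(\bar\ell_yu_y+\bar\ell_\pi u_\pi)=0$ for some $(\ell_y,\ell_\pi)\ne0$. Divide this relation by $s_n^3$ if $\ell_y\ne0$, and by $s_n^2$ otherwise. In the limit, $\Re(\ell p_*^2)\equiv0$ for some $\ell\ne0$.

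This quadratic form is a product of two nonzero real-linear functions of $p_*$. One of them vanishes identically, because $p_*$ is analytic. Lemma \ref{rigid} again contradicts persistence. The same lemma shows that $\mathsf p>0$.

If $|u_y|\le Ct^3$ for large $t$, then (\ref{limits}) gives $|\gamma|^3|p_*|^2\le C$ on every limit orbit. This proves the first bound, and the second follows in the same way. Finally, under (\ref{old}) the error decays exponentially, so $u_y=s^3\bar p^2+O(t^2)$ and $u_\pi=-is^2\bar p^2+O(t)$.
\end{proof}

\begin{corollary}
Let the master be bounded. The least number of controllers that gives $e(t)\to0$ from every initial state of the slave is four if the master is persistent, and one otherwise.
\end{corollary}

\begin{proof}
The persistent case follows from Theorem \ref{lower} and (\ref{old}). Otherwise the master tends to an equilibrium. Steer the slave to it by Theorem \ref{steer}, and then switch the control off. One controller is needed, because the slave may start at a different equilibrium.
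\end{proof}

The two examples of \cite{d3} illustrate both cases. The first has a persistent master. In the second the master rests at the origin, so any one controller gives $e\equiv0$ after an arbitrarily short time.

\subsection{Two controllers for the noncommutative variables}

Consider the feedback
\begin{equation}\label{new}
\begin{aligned}
u_y&=2i\bigl[sG(Y)-\theta G(X)\bigr]-i\gamma\pi+i(\bar X+\bar Y)(\bar\pi-\bar p)-(Y-X),\\
u_\pi&=0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{two}
Let the master be bounded.
\begin{enumerate}
\item[(i)] Under (\ref{new}), for every initial state the slave exists for all $t\ge0$ and $(E,P)\to0$ exponentially. Moreover $u_y=2isG(X)+O(1)$.
\item[(ii)] For any $T>0$, the same two controllers can achieve $(E,P)\equiv0$ on $[T,\infty)$.
\item[(iii)] Let the master be persistent. If some control with values in $B$ gives $(E,P)\to0$, then $B$ contains the directions of both $u_{y_1}$ and $u_{y_2}$, and
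\[
\limsup_{t\to\infty}|u_y|/t\ge2|\gamma|\limsup_{t\to\infty}|G(X)|>0 .
\]
The feedback (\ref{new}) attains equality.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define the real-linear map $Sh=h+i(\bar X+\bar Y)\bar h$. It is symmetric for the scalar product $\Re(\bar h_1h_2)$, and $G(Y)-G(X)=SE$. Equations (\ref{masterX}), (\ref{eqY}) and (\ref{new}) give
\begin{equation}\label{err}
\dot E=SP-E,\qquad \dot P=-SE .
\end{equation}
The Lyapunov function $V=\frac12(|E|^2+|P|^2)$ therefore satisfies $\dot V=-|E|^2$. So the errors are bounded and the slave exists for all time.

The system formed by (\ref{master}) and (\ref{err}) is autonomous. Let $\mathcal K$ be the closure of the forward orbit of the master, and fix $V_0>0$. We claim that there is $d>0$ such that
\[
\int_0^1|E|^2dt\ge d\,V(0)
\]
for all solutions with master data in $\mathcal K$ and $V(0)\le V_0$.

If not, take a sequence of solutions for which the ratio of the integral to $V(0)$ tends to zero. The normalized errors $(E,P)/\sqrt{V(0)}$ are bounded and have bounded derivatives on $[0,1]$. Along a subsequence they converge uniformly to some $(0,P_*)$ with $P_*(0)\ne0$, and the masters converge to a solution $(X_*,p_*)$. In particular $E\to0$ uniformly. In the limit, (\ref{err}) says that $P_*$ is constant and
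\[
P_*+2i\bar X_*(t)\bar P_*=0\qquad(0\le t\le1).
\]
Hence $X_*$ is constant and $|X_*|=1/2$. By (\ref{masterX}), $p_*=2i\theta G(X_*)$ is constant too, so $G(X_*)=0$. But the zeros of $G$ have modulus $0$ or $1$. This proves the claim.

It follows that $V(t+1)\le(1-d)V(t)$, which is exponential decay. The formula for $u_y$ now follows from (\ref{new}).

(ii) Use Theorem \ref{steer} with $b=(1,0)$ to reach $E=P=0$ at time $T$. Then apply (\ref{new}), under which the errors remain zero by (\ref{err}).

(iii) Shift by $t_n$ as in the proof of Theorem \ref{lower}. In distributions,
\[
u_\pi=\dot\pi+G(Y)\to\dot p_*+G(X_*)=0 .
\]
Then (\ref{eqY}) gives
\[
u_y/s_n\to2iG(X_*)=-2i\dot p_* .
\]
Suppose that $(\ell_y,\ell_\pi)$ is orthogonal to $B$ and $\ell_y\ne0$. Dividing the orthogonality relation by $s_n$, we get $\Re(i\bar\ell_y\dot p_*)=0$ on every limit orbit. This contradicts Lemma \ref{rigid} and persistence. So every vector orthogonal to $B$ has $\ell_y=0$, which means that $B\supset\C\times\{0\}$.

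The growth bound follows from the same limit. Its right side is positive, since otherwise $p_*$ would be constant on every limit orbit. Equality for (\ref{new}) follows from (i).
\end{proof}

In canonical variables, Theorem \ref{two}(i) says that $\pi-p$ and $y-x+i(s-\theta)p$ tend to zero exponentially.

\section{Final remarks}

The number of controllers needed to synchronize the two models depends on what is asked of the error. For a persistent master the least numbers are as follows.
\begin{center}
\begin{tabular}{lcc}
goal & controllers & optimal growth of $u$\\ \hline
$e\to0$ outside a set of small measure & 1 & not studied\\
$(E,P)\to0$ & 2 & $t$\\
$e\to0$ & 4 & $t^3$
\end{tabular}
\end{center}
The cubic growth in the last row has a simple origin. If $e\to0$, then $Y\approx isp$, so the slave is held at a distance of order $t$ from the well in which the master moves. Synchronizing the noncommutative variables avoids this.

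The deformation is essential for Theorem \ref{steer}. In the commutative system the plane $y_1=\pi_1=0$ is invariant even when both $u_{y_2}$ and $u_{\pi_2}$ are used.

The single-controller inputs come from an existence proof. They use exact knowledge of the model and produce large, brief excursions, and we make no claim about their robustness. The feedback (\ref{new}), by contrast, is an explicit polynomial. We have not determined for which directions $b$, other than that of $u_{y_1}$, the whole range $q<1$ in Theorem \ref{sync} can be reached.

\end{document}
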